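\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\e}{\epsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\LC}{\mathring\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Symmetries of the Einstein equations with matter]
{Classification of generalized symmetries and conservation laws of the Einstein equations with gauge and scalar matter}
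\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All generalized symmetries of the Einstein equations coupled to Yang-Mills and scalar fields are determined, in every dimension $n\geq4$ and every signature. The cosmological constant, the scalar potential and the target manifold of the scalar fields are arbitrary. Modulo generalized diffeomorphisms and gauge transformations, a symmetry of any order is shown to belong to an explicit finite dimensional space of scalings and internal transformations. Every local conserved current is equivalent to the Noether current of an internal symmetry. The same results hold for scalar matter in dimension three, and so for vacuum spacetimes with one non-null Killing field. This answers, for these matter models, a question raised by Torre and Anderson in 1993.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A generalized symmetry of a field theory assigns to each solution a solution of the linearized equations, by a formula that involves finitely many derivatives of the fields. Every local conservation law of a Lagrangian theory comes from such a symmetry, and an infinite supply of them is a familiar sign of integrability \cite{Olver}. In general relativity they have a further significance. The flux of a conserved current through a closed hypersurface is a Dirac observable, so a classification of symmetries decides whether a closed universe has any observables that are integrals of local densities \cite{Torre93}.

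In this paper we determine all generalized symmetries and all local conserved currents of gravity coupled to gauge fields and scalar fields. The existence of generalized symmetries in the presence of matter was posed as an open question by Torre and Anderson \cite{TA93}. They asked the same question for subsystems of the Einstein equations, and they left open the case of higher dimensions.

As far as we know, the only complete classification so far is that of Anderson and Torre \cite{TA93}, \cite{AT96}, for the vacuum equations in four dimensions without a cosmological term. There the symmetries are the generalized diffeomorphisms and the constant scalings, and all conserved currents are trivial or topological \cite{Torre97}. The proof uses two-component spinors and is tied to dimension four. In other dimensions, and with a cosmological term, Marchildon \cite{Marchildon} found the point symmetries of the vacuum equations. For Einstein-Yang-Mills theory with matter, Barnich, Brandt and Henneaux \cite{BBH2} classified the conserved forms of degree at most $n-2$. They showed that conserved currents can in most cases be made covariant, but did not determine them. The currents remain as unknown input in their lists of consistent deformations and candidate anomalies.

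There are reasons to look for hidden symmetries. The reduction of the Einstein equations by two commuting Killing fields is integrable, and so is the self-dual sector. Moreover, free scalar and Maxwell fields on Minkowski space have symmetries of arbitrarily high order. We will see that no symmetry of higher order survives when the metric is dynamical.

Our method starts from Pohjanpelto's classification \cite{Pohjanpelto} of the symmetries of the Yang-Mills equations on Minkowski space. He works with derivatives that are freely specifiable on solutions, and separates the highest order part of a symmetry into a gauge term and a remainder. The remainder is then constrained by those terms of the determining equations in which a highest derivative is multiplied by a free variable of low order. In particular, the terms containing the gauge potential force its coefficients to commute with the structure algebra. We apply this idea to the Levi-Civita connection. The structure algebra now contains boosts. A boost rescales a null covector $\xi$ but fixes every physical polarization of a wave with wave vector $\xi$, so a remainder of positive degree in $\xi$ must vanish. (For natural symmetries, where Lorentz covariance is a hypothesis, it is used to a similar end in \cite{TA93}.) To work in all dimensions we replace the spinor variables of \cite{AT96}, \cite{Pohjanpelto} by a graded module of symbols. We also postpone all integrability conditions until the linearization of the symmetry has been reduced to order zero.

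We now describe the equations. Let $\fg$ be a finite dimensional real Lie algebra acting on a pseudo-Riemannian manifold $(N,h)$ by Killing fields $k_\e$, $\e\in\fg$, with $[k_\e,k_\delta]=-k_{[\e,\delta]}$. Let $V$ be an invariant function on $N$. Let $\mu$ be a nondegenerate symmetric bilinear form on $\fg$, depending smoothly on a point of $N$, such that
$k_\e\mu+\mu([\e,\cdot],\cdot)+\mu(\cdot,[\e,\cdot])=0$.
The fields are a metric $g_{ab}$ of any fixed signature in dimension $n$, a $\fg$-valued potential $A_a$, and a map $\phi$ into $N$. Put
\[
F_{ab}=\partial_aA_b-\partial_bA_a+[A_a,A_b],\qquad
\nabla_a\phi=\partial_a\phi+k_{A_a}.
\]
The Lagrangian is
\begin{equation}\label{E:Lag}
\cL=\sqrt{|g|}\,\Bigl(\operatorname{Scal}_g-2V-h(\nabla_a\phi,\nabla^a\phi)
-\tfrac12\mu(F_{ab},F^{ab})\Bigr).
\end{equation}
We allow $\fg$ to be zero and $N$ to be a point. A cosmological constant is included in $V$. Throughout the paper we assume that
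\begin{equation}\label{E:dim}
n\geq4,\qquad\text{or}\qquad n=3,\ \ \fg=0,\ \ \dim N\geq1.
\end{equation}

Let $\fs$ be the space of triples $(c,S,Z)$, where $c\in\mathbf R$, $S$ is a derivation of $\fg$, and $Z$ is a germ of a Killing field of $h$ at a given point of $N$, such that
\begin{equation}\label{E:s}
[Z,k_\e]=-k_{S\e},\qquad ZV=-cV,\qquad
Z\mu+\mu(S\cdot,\cdot)+\mu(\cdot,S\cdot)=c\mu.
\end{equation}
This space is finite dimensional. Let $\fs_0$ be the subspace where $c=0$, and let $\mathfrak i\subset\fs_0$ consist of the triples $(0,\ad\e,k_\e)$. Listing the variations of $g$, $A$, $\phi$ in this order, we write
\begin{align}
Q[c,S,Z]&=(c\,g_{ab},\ SA_a,\ Z),\label{E:point}\\
R(Y,\e)&=(\nabla_aY_b+\nabla_bY_a,\ \ Y^bF_{ba}+\nabla_a\e,\ \ Y^a\nabla_a\phi-k_\e).\label{E:gauge}
\end{align}
A differential function is a smooth function of the coordinates, the fields, and finitely many of their derivatives. When $Y$ and $\e$ are differential functions we call \eqref{E:gauge} a gauge symmetry. The next two theorems concern germs at an arbitrary infinite jet of a solution. No covariance or polynomiality is assumed.

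\begin{theorem}\label{T:sym}
Let $Q$ be a generalized symmetry, of any order, of the Euler-Lagrange equations of \eqref{E:Lag}. Then there are $(c,S,Z)\in\fs$ and differential functions $Y$, $\e$ such that
\[
Q=Q[c,S,Z]+R(Y,\e)
\]
on solutions. Here $c$ and $Y$ are unique. Conversely, $Q[c,S,Z]$ is a symmetry for every $(c,S,Z)\in\fs$, and it is a gauge symmetry exactly when $(c,S,Z)\in\mathfrak i$.
\end{theorem}

A conserved current is called trivial if on solutions it is the total divergence of a skew-symmetric array of differential functions.

\begin{theorem}\label{T:cons}
Every conserved current of these equations is the sum of a trivial current and a current
\begin{equation}\label{E:current}
\cJ^a[S,Z]=2\sqrt{|g|}\,\bigl(h(Z,\nabla^a\phi)+\mu(F^{ab},SA_b)\bigr),
\qquad (0,S,Z)\in\fs_0.
\end{equation}
The space of conserved currents modulo trivial ones is isomorphic to $\fs_0/\mathfrak i$.
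\end{theorem}

\begin{corollary}\label{C:main}
{\rm(i)} Consider the vacuum equations with cosmological constant $\Lambda$ on a connected manifold of dimension $n\geq4$. Every globally defined generalized symmetry is $cg_{ab}+\nabla_aY_b+\nabla_bY_a$, with $Y$ globally defined and $c\Lambda=0$. The flux of a globally defined conserved current through a closed oriented two-sided hypersurface is constant along every smooth path of solutions.

{\rm(ii)} Let $n\geq4$ and let $\Lambda$ be arbitrary. The Einstein-Yang-Mills equations with $\fg\neq0$ semi-simple have only gauge symmetries. The Einstein-Maxwell equations have in addition the scaling $(2g,A)$ if $\Lambda=0$, and nothing else. In both cases all conserved currents are locally trivial.

{\rm(iii)} Consider the four dimensional vacuum equations with $\Lambda=0$ and one non-null Killing field, written in terms of the rescaled orbit metric and the Ernst potential. Modulo gauge, their symmetries are the scaling and the Ehlers algebra $\mathfrak{sl}(2,\mathbf R)$. Locally there are exactly three independent nontrivial conserved currents.
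\end{corollary}

For $n=4$ and $\Lambda=0$, part (i) recovers the results of \cite{AT96}, \cite{Torre93}. The condition $\fg=0$ in \eqref{E:dim} is needed, since for $n=3$ the Einstein-Maxwell equations have the further symmetry $\delta A=*F$. We do not treat fermions, higher form fields, or transformations that are nonlocal in $(g,A,\phi)$, such as electromagnetic duality.

Section \ref{S:prelim} describes the solution manifold and the calculus of symbols on it. Theorem \ref{T:sym} is proved in Section \ref{S:sym}, and Theorem \ref{T:cons} and Corollary \ref{C:main} in Section \ref{S:cons}. Two technical results from Section \ref{S:prelim} are proved in the Appendix.

\section{Preliminaries}\label{S:prelim}

We refer to \cite{Olver}, \cite{Torre97} for jet bundles and the variational bicomplex. Write $u=(u^I)=(g_{ab},A_a,\phi^i)$ for the column of fields, $J^r$ for the space of $r$-jets, $u^I_a$ for the first derivative variables, and $D_a$ for the total derivatives. An operator is a matrix $\sum a_{\bi}D^{\bi}$ whose coefficients are differential functions. If it has order at most $p$, its symbol of degree $p$ is $\sum_{|\bi|=p}a_{\bi}\xi^{\bi}$. Covectors $\xi$ are allowed to be complex.

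After multiplication by an invertible matrix depending on $g$ and $\phi$, the Euler-Lagrange expressions $E$ of \eqref{E:Lag} become $\Delta=(\Delta_{ab},\Delta_b,\Delta^i)$, where
\begin{equation}\label{E:eqs}
\begin{gathered}
\Delta_{ab}=-2(\Ric_{ab}-T_{ab}),\quad
\Delta_b=g^{ac}D_cF_{ab}+\cdots,\quad
\Delta^i=g^{ab}D_aD_b\phi^i+\cdots,\\
T_{ab}=h(\nabla_a\phi,\nabla_b\phi)+\mu(F_{ac},F_b{}^c)
+\frac{4V-\mu(F_{cd},F^{cd})}{2(n-2)}\,g_{ab}.
\end{gathered}
\end{equation}
The dots stand for functions on $J^1$. In $\Delta_b$ the derivatives of $A$ enter only through $F$. The Noether identities $R^*E=0$ can be written as $C\Delta=0$ with a first order operator $C$. Let $L$ be the linearization of $\Delta$. On solutions,
\begin{equation}\label{E:complex}
LR=0,\qquad CL=0.
\end{equation}
Put $q=\xi^a\xi_a$. The principal symbols of $R$, $C$, $L$ are
\begin{equation}\label{E:symbols}
\begin{gathered}
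\rho(\xi)(y,\e)=(\xi_ay_b+\xi_by_a,\ \xi_a\e,\ 0),\\
\chi(\xi)(\gamma,\alpha,\psi)=(\xi^a\gamma_{ab}-\tfrac12\xi_b\tr\gamma,\ \xi^a\alpha_a),
\qquad e=q-\rho\chi,
\end{gathered}
\end{equation}
and they satisfy $\chi\rho=q$. The complex null cone $\cC=\{q=0\}$ is irreducible because $n\geq3$.

On each chart $\xi_a\neq0$ the matrix $\rho$ has a left inverse $\rho^+$, homogeneous of degree $-1$ and polynomial in $\xi$ and $\xi_a^{-1}$. With respect to the nondegenerate forms
\[
\tfrac12\gamma_{ab}\gamma^{ab}-\tfrac14(\tr\gamma)^2+\mu(\alpha_a,\alpha^a)+h(\psi,\psi),
\qquad y_ay^a+\mu(\e,\e),
\]
the matrix $\chi$ is the adjoint of $\rho$. So $\chi$ has a right inverse $\chi^+$ of the same kind, and $e$ is self-adjoint.

\begin{proposition}\label{P:linalg}
{\rm(i)} If $q(\xi)\neq0$, then $\ker e(\xi)=\im\rho(\xi)$.

{\rm(ii)} If $\xi\neq0$ is null, then $\ker e(\xi)=\ker\chi(\xi)$. Let $\xi'$ be null with $\xi\cdot\xi'=1$. Each element of
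\[
\Pi_\xi=\ker\chi(\xi)/\im\rho(\xi)
\]
has a unique representative $(\gamma,\alpha,\psi)$ in which $\gamma$ is trace-free and $\gamma$, $\alpha$ are orthogonal to $\xi$ and $\xi'$.

{\rm(iii)} A polynomial column $\lambda$ with $e\lambda=0$ has the form $\rho\nu$, and a polynomial row $\lambda$ with $\lambda e=0$ has the form $\nu\chi$, with $\nu$ polynomial.
\end{proposition}

\begin{proof}
The kernels are read off from $e=q-\rho\chi$, $\chi\rho=q$ and the injectivity of $\rho(\xi)$. By adding a unique element of $\im\rho(\xi)$ we can make $\gamma$ and $\alpha$ orthogonal to $\xi'$. Contracting $\xi^a\gamma_{ab}=\frac12\xi_b\tr\gamma$ with $\xi'$ then gives $\tr\gamma=0$, and (ii) follows.

If $e\lambda=0$, then by (i) we have $\lambda=\rho\rho^+\lambda$ on each chart. The columns $\rho^+\lambda$ agree on overlaps. They define a regular function on $\mathbf C^n\setminus0$, which is a polynomial. The statement for rows follows by taking adjoints.
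\end{proof}

The spaces $\Pi_\xi$ of polarizations depend only on the line through $\xi$. They form a holomorphic vector bundle $\Pi$ on $\cC\setminus0$ of rank $\frac12n(n-3)+(n-2)\dim\fg+\dim N$. By \eqref{E:dim} this rank is positive.

Let $G=\bigoplus_{r\geq 0} G_r$ be the graded module of polynomial rows modulo the rows $\lambda e$. We use the same letter for its complexification. In an orthonormal frame depending smoothly on $g$, the matrices \eqref{E:symbols} have constant real coefficients. Hence linear equations in $G$ that can be solved at each jet can be solved by real differential functions whenever their data are such functions. We regard the tensor power $G^{\otimes s}$ over $\mathbf C$ as a module over the polynomials in $s$ covectors $\eta^1,\dots,\eta^s$. The following facts are proved in the Appendix.

\begin{proposition}\label{P:module}
{\rm(i)} A polynomial that does not vanish identically on $\cC^s$ acts injectively on $G^{\otimes s}$.

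{\rm(ii)} For $s\geq2$, the complex $\bigwedge^\bullet\mathbf C^n\otimes G^{\otimes s}$ with differential $(\eta^1+\cdots+\eta^s)\wedge$ is exact in degrees at most $n-2$.

{\rm(iii)} Let $\widetilde G$ be the sheaf on $\mathbf P^{n-1}$ defined by $G$. If $n\geq4$ and $r\geq0$, or if $n=3$ and $r\geq1$, then every global section of $\widetilde G(r)$ comes from $G_r$.
\end{proposition}

Let $\cE^r\subset J^r$ be defined by $D^{\bi}\Delta=0$, $|\bi|\leq r-2$. In particular $\cE^0=J^0$ and $\cE^1=J^1$. The next proposition is the formal integrability of the equations, which is classical in the vacuum case \cite{Gasqui}. It takes the place of the exact sets of fields used in \cite{AT96}, \cite{Pohjanpelto}.

\begin{proposition}\label{P:coords}
For $r\geq1$, the projection $\cE^r\to\cE^{r-1}$ is an affine bundle modelled on the dual of $G_r$. The functions $D^{\bi}\Delta$, $|\bi|\leq r-2$, generate the ideal of $\cE^r$.
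\end{proposition}

\begin{proof}
We use induction on $r$. The functions $D^{\bi}\Delta$, $|\bi|=r-2$, are affine in the derivatives of order $r$. Their linear parts are the rows of $\xi^{\bi}e$, and these have constant rank. A linear relation among them is a row $\lambda$ of degree $r-2$ with $\lambda e=0$. Then $\lambda=\nu\chi$, and
\[
\lambda(D)\Delta=\bigl(\lambda(D)-\nu(D)C\bigr)\Delta
\]
is a combination of the $D^{\bi}\Delta$ with $|\bi|\leq r-3$. So the affine equations are consistent over $\cE^{r-1}$. A maximal independent subset of them, together with defining functions of $\cE^{r-1}$, cuts out $\cE^r$ and has independent differentials.
\end{proof}

From now on we work on the solution manifold $\cE^\infty$ unless we say otherwise. We stay in a neighborhood of a fixed point, which is a box in coordinates adapted to the tower $\cE^r$ and may be shrunk finitely many times.

Let $d_H$, $d_V$ be the horizontal and vertical differentials, and put $\theta=d_Vu$. Then $L\theta=0$. Let $\cM$ be the module of contact one-forms, and let $\cM_r$ be spanned by the $D^{\bi}\theta^I$ with $|\bi|\leq r$. We put $\cM_{-1}=0$. By Proposition \ref{P:coords}, the fiber of $\cM_r/\cM_{r-1}$ is $G_r$. Thus an element of $\cM_r$ has a symbol in $G_r$, and $D_a$ multiplies symbols by $\xi_a$. A differential function $f$ has order at most $r$, that is, it is a function on $\cE^r$, exactly when $d_Vf\in\cM_r$.

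\begin{corollary}\label{C:division}
{\rm(i)} If an operator $B$ of order at most $r$ satisfies $B\theta=0$, then $B=B'L$ with $B'$ of order at most $r-2$.

{\rm(ii)} If $LB=0$, then $B=RB'$ for some operator $B'$.

{\rm(iii)} If $t_a,t\in G[\xi_1^{-1}]$ and $\xi_at_b+\xi_bt_a=g_{ab}t$, then $t_a=0$. Consequently, if $\tau_a,\tau\in\cM$ and $\nabla_a\tau_b+\nabla_b\tau_a-g_{ab}\tau\in\cM_r$ with $r\geq0$, then $\tau_a\in\cM_{r-1}$.
\end{corollary}

\begin{proof}
In (i) the symbol of $B$ has the form $\nu e$, and in (ii) it has the form $\rho\nu$. Subtract $\nu(D)L$ or $R\nu(D)$, respectively, and use induction on the order.

For (iii), use an orthonormal frame. For distinct $a$, $b$, $c$ we get
\[
\xi_a\xi_bt_c=-\xi_a\xi_ct_b=\xi_b\xi_ct_a=-\xi_a\xi_bt_c .
\]
So $t_c=0$ by Proposition \ref{P:module}(i). The last assertion follows by applying this to the leading symbol of $\tau_a$.
\end{proof}

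Suppose that polynomial matrices $\kappa$, $\kappa'$, homogeneous of degree $p$, satisfy
\begin{equation}\label{E:intertwine}
e\kappa=\kappa'e.
\end{equation}
Then $\kappa(\xi)$ preserves $\ker e(\xi)$. Hence it preserves $\im\rho(\xi)$ for non-null $\xi$, and by continuity for all $\xi\neq0$. It therefore induces an endomorphism $\sigma$ of $\Pi$, homogeneous of degree $p$. We call $\sigma$ the \emph{reduced symbol}. It measures the failure of $\kappa$ to be a gauge term.

\begin{proposition}\label{P:factor}
Let $p\geq1$ and $\sigma=0$. Regard $\kappa$ as a column with entries in $G_p$. Then $\kappa=\rho t$, where $t$ has entries in $G[\xi_1^{-1}]$. If $n\geq4$ or $p\geq2$, the entries of $t$ lie in $G_{p-1}$.
\end{proposition}

\begin{proof}
On a chart $\xi_a\neq0$ put $\lambda=(1-\rho\rho^+)\kappa$. Then $\lambda\rho=0$. Since $\sigma=0$, the matrix $\lambda(1-\chi^+\chi)$ vanishes on $\cC$, so that $\lambda=\lambda\chi^+\chi+q\nu$ for some $\nu$. Multiplying on the right by $\rho$ gives $\lambda\chi^+=-\nu\rho$. Hence $\lambda=\nu e$, and $\kappa=\rho(\rho^+\kappa)$ in $G[\xi_a^{-1}]$.

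Since $\rho$ has a left inverse, the classes $\rho^+\kappa$ agree on overlaps of charts. Their entries are thus global sections of $\widetilde G(p-1)$. Now apply parts (iii) and (i) of Proposition \ref{P:module}.
\end{proof}

We next describe the transport of polarizations along null geodesics. This is an algebraic version of a standard construction in geometrical optics; compare \cite{Dencker}. (Transport equations for symbols have recently been used to classify the symmetries of the Euler equations \cite{Shevyakov}.) The operator $P=L+RC$ has scalar principal symbol $q$. Write $P=g^{ab}D_aD_b+b^aD_a+b_0$ and set
\[
H=2\xi^aD_a-(D_aq)\frac{\partial}{\partial\xi_a},\qquad \cT=H+b^a\xi_a .
\]
These act on functions that are smooth in finitely many jet variables and holomorphic in $\xi$. Since $Hq=0$, they restrict to the null cone.

Let $P_1$, $P_2$ be any two operators with principal symbol $q$ and first order coefficients $b_1^a$, $b_2^a$. Let $K$ have order $p$ and symbol $\kappa$. By the Leibniz rule, $P_2K-KP_1$ has order at most $p+1$, with symbol
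\begin{equation}\label{E:commutator}
H\kappa+b_2^a\xi_a\kappa-\kappa\,b_1^a\xi_a .
\end{equation}
By \eqref{E:complex} we have $PR=R(CR)$ and $CP=(CR)C$, and $CR$ has principal symbol $q$. So \eqref{E:commutator} shows that $\cT$ preserves the sections of $\im\rho$ and of $\ker\chi$. Thus $\cT$ acts on sections of $\Pi$.

Let $\LC$ be the Levi-Civita derivative, acting on spacetime indices only. The operators $L$, $R$, $C$ are tensorial. When they are written in terms of $\LC$, the coefficients in their two highest orders depend only on $u$, $F$ and $\partial\phi$. Hence $P=\LC^a\LC_a+B^a\LC_a+B_0$, where $B^a$ is a function on $J^1$ that is \emph{independent of the derivatives of $g$}. It follows that $\cT=2\xi^a\LC_a+B^a\xi_a-g^{bc}\Gamma^a_{bc}\xi_a$, where $\LC$ keeps $\xi$ parallel. On an endomorphism $\sigma$ of $\Pi$ we obtain
\begin{equation}\label{E:covT}
[\cT,\sigma]=2\xi^a\LC_a\sigma+[B^a\xi_a,\sigma].
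\end{equation}
Each term on the right is defined on $\Pi$, because $\rho$ and $\chi$ are parallel for $\LC$.

A generalized symmetry is a column $Q=(Q_{ab},Q_a,Q^i)$ of differential functions satisfying the determining equations $LQ=0$ on $\cE^\infty$. As usual, nothing is lost by taking symmetries in this evolutionary form \cite{Olver}. Two symmetries are equivalent if they differ by a gauge symmetry. Let $X$ be the prolonged vertical vector field with $Xu=Q$. A dot will denote the action of $X$ on the coefficients of an operator. Applying $d_V$ to $LQ=0$ and using the symmetry of the second partial derivatives of $\Delta$, we get
\[
L\,d_VQ+\dot L\theta=0.
\]

Suppose now that
\begin{equation}\label{E:presentation}
d_VQ=R\tau+K\theta,
\end{equation}
where $\tau$ is a column of contact one-forms and $K$ has order at most $p$ and symbol $\kappa$. Then $(LK+\dot L)\theta=0$, so by Corollary \ref{C:division}(i),
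\begin{equation}\label{E:operator}
LK+\dot L=K'L
\end{equation}
with $K'$ of order at most $p$. If $p\geq1$, this gives \eqref{E:intertwine}, and $K$ has a reduced symbol $\sigma$. The terms of the next order give the following formula, which is proved in the Appendix.

\begin{proposition}\label{P:transport}
For $p\geq1$, the reduced symbol of $K$ satisfies
\[
[\cT,\sigma]=\delta_{1p}\,Q_{ab}\xi^a\xi^b\,\mathrm{id}\qquad\text{on }\cC\setminus0.
\]
\end{proposition}

\section{Generalized symmetries of the Einstein equations with matter}\label{S:sym}

We begin with the step that excludes symmetries of higher order. It consists in collecting the terms of the transport equation that contain the Christoffel symbols.

\begin{lemma}\label{L:boost}
Let $\sigma$ be an endomorphism of $\Pi$ that is smooth on some $\cE^r$, and holomorphic and homogeneous of degree $p\geq1$ in $\xi$. If $[\cT,\sigma]=0$, then $\sigma=0$.
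\end{lemma}

\begin{proof}
Use an orthonormal frame depending only on $g$, so that $\cC$ and $\Pi$ do not depend on the jet. By \eqref{E:covT},
\begin{equation}\label{E:frame}
2\xi^aD_a\sigma+2\varpi\cdot\sigma+[B^a\xi_a,\sigma]=0 .
\end{equation}
Here $D_a$ is taken with the frame components of $\xi$ fixed, and $\varpi\in\mathfrak{so}(n,\mathbf C)$ is the connection form evaluated on $\xi^a$. The dot is the natural action of $\mathfrak{so}(n,\mathbf C)$ on sections of $\operatorname{End}\Pi$, which moves the argument $\xi$ as well as the values.

Suppose that $r\geq1$. The last two terms in \eqref{E:frame} then have order at most $r$. Fix $\xi$, and let $s$ be a matrix entry of $\sigma(\xi)$. Write $\eta$ for the variable of the module $G$, and let $s_r\in G_r$ be the symbol of $d_Vs$. The terms of order $r+1$ in \eqref{E:frame} give $(\xi\cdot\eta)s_r=0$. So $s_r=0$ by Proposition \ref{P:module}(i), and $\sigma$ has order at most $r-1$. By induction, $\sigma$ depends only on $x$, $u$ and $\xi$.

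Equation \eqref{E:frame} is now an identity on $\cE^1=J^1$, and it is affine in the variables $\partial_cg_{ab}$. Its linear part must therefore vanish for all complex values of these variables. Choose $\xi'$ as in Proposition \ref{P:linalg}, and evaluate the linear part at
\[
\partial_cg_{ab}=\xi_c\,\xi'_a\xi'_b .
\]
Since $\xi^c\partial_cg_{ab}=0$, neither $\xi^aD_a\sigma$ nor the derivative of the frame contributes. The matrix $B^a$ does not contribute either. What remains is $\varpi\cdot\sigma=0$ at $\xi$, where
\[
\varpi_{ab}=\tfrac12\xi^c(\partial_cg_{ab}+\partial_bg_{ac}-\partial_ag_{bc})
=\tfrac12(\xi'_a\xi_b-\xi_a\xi'_b).
\]
This generates a boost. It has the eigenvalues $\pm\frac12$ on $\xi$ and $\xi'$, and it vanishes on their orthogonal complement. By Proposition \ref{P:linalg}(ii) it acts trivially on $\Pi_\xi$. Euler's identity now gives $(\varpi\cdot\sigma)(\xi)=\pm\frac p2\,\sigma(\xi)$. Hence $\sigma(\xi)=0$.
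\end{proof}

\begin{lemma}\label{L:conformal}
Every symmetry is equivalent to a symmetry $Q$ with the following properties. First, $Q_{ab}=fg_{ab}$ for a differential function $f$. Second, \eqref{E:presentation} holds with $K$ of order at most one and with vanishing reduced symbol of degree one. If $n\geq4$, then $K$ can be taken of order zero.
\end{lemma}

\begin{proof}
Equation \eqref{E:presentation} holds with $\tau=0$ and some $p\geq1$. If $p\geq2$, then $\sigma=0$ by Proposition \ref{P:transport} and Lemma \ref{L:boost}. By Proposition \ref{P:factor}, $K\theta=R\tau'+K_1\theta$ for some $\tau'$ and some $K_1$ of order at most $p-1$. Repeating this step, we reach $p=1$.

Let $s=\tr\sigma/\operatorname{rank}\Pi$. It is holomorphic and homogeneous of degree one on $\cC\setminus0$. Sections of $\mathcal O(1)$ on a smooth quadric of positive dimension are linear forms, so $s=Y^a\xi_a$. The $Y^a$ are differential functions, and they are real because $\kappa$ is real. The trace of the formula in Proposition \ref{P:transport} gives
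\[
Q_{ab}\xi^a\xi^b=Hs=2\xi^a\xi^b\nabla_aY_b\qquad\text{on }\cC .
\]
So the metric component of $Q-R(Y,0)$ is a multiple of $g_{ab}$.

Replace $Q$ by $Q-R(Y,0)$ and start the reduction again. Now $Q_{ab}\xi^a\xi^b=0$ on $\cC$, so $\sigma=0$ for $p=1$ as well. If $n\geq4$, Proposition \ref{P:factor} lowers the order of $K$ once more.
\end{proof}

So far we have only reduced the linearization of $Q$. We now reduce $Q$ itself.

\begin{lemma}\label{L:orderzero}
Every symmetry is equivalent to a symmetry $Q=Q(x,u)$ with $Q_{ab}=fg_{ab}$.
\end{lemma}

\begin{proof}
Take $Q$ as in Lemma \ref{L:conformal}. Write $\tau=(\tau_a,\hat\tau)$, where $\hat\tau$ is $\fg$-valued.

Suppose first that $n=3$, so that $\fg=0$. The metric component of \eqref{E:presentation} and Corollary \ref{C:division}(iii) give $\tau_a\in\cM_0$. So $d_VQ$ has entries in $\cM_1$. By Proposition \ref{P:factor} its symbol is $\rho t$, where $t$ has entries in $G[\xi_1^{-1}]$. The metric component of this symbol is a multiple of $g_{ab}$. Hence $t=0$ by Corollary \ref{C:division}(iii). Since $G$ embeds in $G[\xi_1^{-1}]$, the symmetry $Q$ has order zero.

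Now let $n\geq4$, so that $K$ has order zero. Corollary \ref{C:division}(iii) gives $\tau_a=0$. Hence $f=f(x,u)$, and
\begin{equation}\label{E:modM0}
d_VQ_a\equiv\nabla_a\hat\tau,\qquad d_VQ^i\equiv-k^i_{\hat\tau}\pmod{\cM_0}.
\end{equation}
Put $\omega=d_V\hat\tau$. Applying $d_V$ to the first relation shows that
\begin{equation}\label{E:omega}
\nabla_a\omega\in\cM_0\wedge\cM .
\end{equation}

We claim that $\omega\in\bigwedge^2\cM_0$. Regard two-forms as elements of $\cM\otimes\cM$, filtered by total order. The associated graded module is $G\otimes G$, and we call its variables $\eta$, $\zeta$. Suppose that $\omega$ has total order at most $r$, where $r\geq1$. Write its symbol as $\sum_{i+j=r}\omega_{i,j}$ with $\omega_{i,j}\in G_i\otimes G_j$. By \eqref{E:omega},
\[
\eta_a\omega_{i-1,j}+\zeta_a\omega_{i,j-1}=0
\qquad\text{for } i,j\geq1,\ \ i+j=r+1 .
\]
So both $\omega_{i-1,j}$ and $\omega_{i,j-1}$ are annihilated by all $\eta_a\zeta_b-\eta_b\zeta_a$. They vanish by Proposition \ref{P:module}(i). Every component of the symbol occurs in this way, so the claim follows by induction on $r$.

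Thus $\omega=\frac12\omega_{II'}\theta^I\wedge\theta^{I'}$. Since $d_V\omega=0$, the coefficients depend only on $x$ and $u$. By the Poincar\'e lemma for $d_V$, used twice,
\[
\hat\tau=\beta_I(x,u)\theta^I+d_V\e
\]
for some $\beta_I$ and some $\fg$-valued differential function $\e$. If $\omega=0$ we may take $\beta_I=0$. Replace $Q$ by $Q-R(0,\e)$. Then \eqref{E:modM0} holds with $\hat\tau=\beta_I\theta^I$. Hence $Q^i$ and $Q_a-\beta_Iu^I_a$ have order zero.

It remains to show that $\omega=0$. We have
\[
XF_{ab}=\omega_{II'}u^I_au^{I'}_b+\text{terms affine in the first derivatives of }u .
\]
By \eqref{E:eqs}, the determining equation $X\Delta_b=0$ says that
\[
g^{ac}D_c(XF_{ab})-fg^{ac}D_cF_{ab}
\]
has order at most one. The symbol of its vertical differential in $G_2$ is
\[
\omega_{II'}\bigl(q\,\theta^Iu^{I'}_b+\xi^au^I_a\,\xi_b\theta^{I'}\bigr)
+\text{terms independent of the }u^I_a,
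\]
where the $\theta^I$ now denote the generators of $G$. This must vanish. Evaluating its linear part at $u^I_a=\zeta_ay^I$, with $\zeta\neq0$, gives
\[
\bigl(q\zeta_b-(\xi\cdot\zeta)\xi_b\bigr)\,\omega_{II'}\theta^Iy^{I'}=0 .
\]
The first factor does not vanish identically on $\cC$, and the $\theta^I$ are a basis of $G_0$. So $\omega=0$ by Proposition \ref{P:module}(i).
\end{proof}

\begin{lemma}\label{L:pointform}
A symmetry as in Lemma \ref{L:orderzero} has the form
\begin{equation}\label{E:pointform}
Q=\bigl(c\,g_{ab},\ S(x)A_a+\lambda_a(x),\ Z(x,\phi)\bigr),
\end{equation}
where $c$ is constant and $S(x)\in\operatorname{End}\fg$.
\end{lemma}

\begin{proof}
Equation \eqref{E:presentation} holds with $\tau=0$ and $K=\kappa=\partial Q/\partial u$. Each term of $e$ contains exactly one inverse metric, so $\dot e=-fe$. Equation \eqref{E:operator} gives $e\kappa=(\kappa'+f)e$. Therefore $\kappa$ preserves $\im\rho(\xi)$ for all $\xi\neq0$, and it preserves $\ker\chi(\xi)$ for null $\xi\neq0$.

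The spaces $\im\rho(\xi)$ span the set of all $(\gamma,\alpha,0)$. Their elements have $\psi=0$ and $\operatorname{rank}\gamma\leq2<n$. It follows that $Q^i$ and $f$ are independent of $g$ and $A$. The derivative of $Q_a$ in the direction $\gamma_{bc}=\xi_by_c+\xi_cy_b$ is proportional to $\xi_a$ and, by symmetry, to $y_a$. So $Q_a$ is independent of $g$. The derivative of $Q_a$ in the direction $\alpha_b=\xi_b\e$ is proportional to $\xi_a$ for every $\xi$. So $\partial Q_a/\partial A_b=\delta^b_aS$. The symmetry of second derivatives shows that $S$ is independent of $A$.

Next, $(0,0,\psi)\in\ker\chi(\xi)$. Applying $\chi(\xi)\kappa$ to this vector gives
\[
(1-\tfrac n2)\,\xi_b\,\frac{\partial f}{\partial\phi^i}=0,\qquad
\xi^a\frac{\partial Q_a}{\partial\phi^i}=0
\]
for all null $\xi$. So $f$ and $Q_a$ are independent of $\phi$, and $f=f(x)$.

Finally,
\[
X\Ric_{ab}=-\tfrac12(n-2)\nabla_a\nabla_bf-\tfrac12g_{ab}\nabla^c\nabla_cf .
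\]
The equation $X\Ric_{ab}=XT_{ab}$ is therefore an identity on $J^1$, and its right-hand side contains no derivatives of $g$. Taking the trace and collecting the Christoffel symbols, we find that $g^{ab}\Gamma^c_{ab}\partial_cf=0$ for all $\Gamma$. So $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sym}]
By Lemmas \ref{L:orderzero} and \ref{L:pointform} we may assume \eqref{E:pointform}. Then $X\Ric_{ab}=0$, and so $XT_{ab}=0$. Direct computation gives
\begin{equation}\label{E:XF}
XF_{ab}=SF_{ab}+W_{ab},\qquad X\nabla_a\phi^i=\partial_jZ^i\,\nabla_a\phi^j+w^i_a,
\end{equation}
where
\begin{align*}
W_{ab}&=[SA_a,A_b]+[A_a,SA_b]-S[A_a,A_b]\\
&\qquad+(\partial_aS+\ad\lambda_a)A_b-(\partial_bS+\ad\lambda_b)A_a
+\partial_a\lambda_b-\partial_b\lambda_a,\\
w_a&=\partial_aZ+k_{SA_a+\lambda_a}+[Z,k_{A_a}].
\end{align*}
Here $\partial_a$ acts on the explicit dependence on $x$, and the last bracket is that of vector fields on $N$.

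Let $\xi\neq0$ be null, and put $y=\xi^a\nabla_a\phi$ and $z_c=\xi^aF_{ac}$. Contracting $XT_{ab}=0$ with $\xi^a\xi^b$ gives
\[
(\pounds_Zh)(y,y)+2h(\xi^aw_a,y)+\mu'(z_c,z^c)+2\mu(\xi^aW_{ac},z^c)=0,
\]
where $\mu'=Z\mu+\mu(S\cdot,\cdot)+\mu(\cdot,S\cdot)-c\mu$. The variables $\nabla_a\phi$ and $F_{ab}$ are free. So this polynomial identity holds for all $y$, and for all $z$ orthogonal to $\xi$. Hence $\pounds_Zh=0$, $w_a=0$, $\mu'=0$, and $\xi^aW_{ac}$ is proportional to $\xi_c$.

Thus every null covector is an eigenvector of each $\fg$-component of $W$. The cone is irreducible and spans $\mathbf C^n$, so each component is a multiple of the identity. Being skew, it is zero. The equation $XT_{ab}=0$ now reduces to $ZV+cV=0$.

Separate the equation $W_{ab}=0$ by degree in $A$. We find that $S(x)$ is a derivation, that $\partial_aS=-\ad\lambda_a$, and that $\lambda_a=\partial_a\e$ for some $\e(x)$. Subtracting $R(0,\e)$ gives a symmetry of the form \eqref{E:pointform} in which $\lambda_a=0$ and $S$ is replaced by the constant $S+\ad\e$. The preceding conclusions apply to this symmetry too. For it, $w_a=0$ says that $Z$ is independent of $x$ and that $[Z,k_\delta]=-k_{S\delta}$ for all $\delta\in\fg$. So $(c,S,Z)\in\fs$, and the decomposition exists.

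Conversely, let $(c,S,Z)\in\fs$. Then \eqref{E:XF} holds with $W=0$ and $w=0$, and \eqref{E:s} gives
\begin{equation}\label{E:scale}
X\cL=\tfrac12(n-2)\,c\,\cL
\end{equation}
identically on the jet space. Hence $Q[c,S,Z]$ is a symmetry of the Euler-Lagrange equations.

For uniqueness, suppose that $\nabla_aY_b+\nabla_bY_a=cg_{ab}$. Then $H(Y^a\xi_a)=0$ on $\cC$. Lemma \ref{L:boost}, applied to $Y^a\xi_a\,\mathrm{id}$, gives $Y=0$, and so $c=0$.

In particular, $Q[c,S,Z]=R(Y,\e)$ implies that $Y=0$, $c=0$ and $\nabla_a\e=SA_a$. Then $\nabla_ad_V\e\in\cM_0$, so $d_V\e=0$ by Proposition \ref{P:module}(i). Comparing powers of $A$ shows that $\e$ is constant and $S=-\ad\e$. Also $Z=-k_\e$. So $(c,S,Z)\in\mathfrak i$. Conversely, the elements of $\mathfrak i$ give the gauge symmetries with $Y=0$ and $\e$ constant.
\end{proof}

\section{Conservation laws}\label{S:cons}

We identify a conserved current $\cJ^a$ with a horizontal $(n-1)$-form $\cJ$ satisfying $d_H\cJ=0$ on $\cE^\infty$. Extend it to the jet space. By Proposition \ref{P:coords}, $D_a\cJ^a$ is a combination of the total derivatives of $E$. We integrate by parts, which changes $\cJ$ only off $\cE^\infty$, and obtain
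\begin{equation}\label{E:char}
D_a\cJ^a=Q\cdot E
\end{equation}
identically. We call $Q$ a characteristic of $\cJ$.

Let $\sL$ be the linearization of $E$. It is self-adjoint, and on $\cE^\infty$ it is the product of an invertible matrix with $L$. Applying the Euler operator to \eqref{E:char} shows that $\sL Q=0$ on $\cE^\infty$. So $Q$ is a symmetry.

The next lemma is the form of Noether's theorem appropriate to gauge theories. It is known in the BRST setting \cite{BBH1}, \cite{BBH2}. Since we need it for smooth germs, we give a direct proof. The use of Koszul complexes in it follows the theory of characteristic cohomology \cite{BG}.

\begin{lemma}\label{L:noether}
A current satisfying \eqref{E:char} is trivial if and only if $Q$ is a gauge symmetry on $\cE^\infty$.
\end{lemma}

\begin{proof}
Suppose that $\cJ$ is trivial. Then $Q\cdot E=D_a(B^aE)$ identically, for some operators $B^a$. Linearize this identity at points of $\cE^\infty$ and take adjoints. The result is $\sL\circ(Q+B^{a*}D_a)=0$. By Corollary \ref{C:division}(ii), $Q+B^{a*}D_a=RB'$. Applying both sides to the constant function $1$ gives $Q=R(B'1)$.

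Conversely, suppose that $Q=R(Y,\e)+BE$ identically, for an operator $B$. Since $R^*E=0$, the product $R(Y,\e)\cdot E$ is the divergence of an expression linear in $E$. After changing $\cJ$ off $\cE^\infty$ we therefore have
\begin{equation}\label{E:quadratic}
D_a\cJ^a=(BE)\cdot E .
\end{equation}
Restrict the coefficients of $d_V\cJ$ to $\cE^\infty$, but keep the forms $D^{\bi}\theta^I$ independent. By \eqref{E:quadratic} the resulting form is $d_H$-closed. On symbols, $d_H$ is the Koszul differential $\xi\wedge$ of a free module, which is exact in degrees below $n$. By induction on the order, $d_V\cJ+d_H\cJ_1=0$ for a form $\cJ_1$ of bidegree $(n-2,1)$. We pull this equation back to $\cE^\infty$.

On $\cE^\infty$, the symbols of contact $s$-forms make up the skew part of $G^{\otimes s}$, which is a direct summand. By Proposition \ref{P:module}(ii) and induction on the total order, $d_H$ is exact in bidegree $(r,s)$ whenever $r\leq n-2$ and $s\geq2$. So we can solve successively
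\[
d_V\cJ_s+d_H\cJ_{s+1}=0,\qquad 1\leq s\leq n-2,
\]
with $\cJ_s$ of bidegree $(n-1-s,s)$. Exactness in bidegree $(0,n)$ gives $d_V\cJ_{n-1}=0$. The form $\cJ+\cJ_1+\cdots+\cJ_{n-1}$ is therefore closed. It lives on some finite dimensional $\cE^r$, so it is locally exact. Taking the component of bidegree $(n-1,0)$, we see that $\cJ$ is $d_H$-exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cons}]
Let $Q$ be a characteristic of $\cJ$. By Theorem \ref{T:sym}, $Q=Q[c,S,Z]+R(Y,\e)+BE$ identically, for some operator $B$. We first show that $c=0$. Put $c'=\frac12(n-2)c$. By \eqref{E:scale}, $Q[c,S,Z]\cdot E$ differs from $c'\cL$ by a divergence. So $c'\cL+(BE)\cdot E$ is a divergence. Apply the Euler operator to it, and linearize the result at points of $\cE^\infty$. This gives
\[
\sL\circ\bigl(c'+(B+B^*)\sL\bigr)=0 .
\]
By Corollary \ref{C:division}(ii), $c'+(B+B^*)\sL=RB'$. Applying this to $\theta$, we get $c'\theta=R\tau$ with $\tau=B'\theta$. The metric component reads $c'd_Vg_{ab}=\nabla_a\tau_b+\nabla_b\tau_a$. Corollary \ref{C:division}(iii) gives $\tau_a=0$, and hence $c=0$.

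For $(0,S,Z)\in\fs_0$, equation \eqref{E:scale} and the first variation formula give
\[
D_a\cJ^a[S,Z]=Q[0,S,Z]\cdot E .
\]
So $\cJ-\cJ[S,Z]$ has a gauge symmetry as characteristic, and it is trivial by Lemma \ref{L:noether}. By the same lemma and Theorem \ref{T:sym}, $\cJ[S,Z]$ is trivial exactly when $(0,S,Z)\in\mathfrak i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
(i) Here $\fg=0$, $N$ is a point and $V=\Lambda$. So $\fs=\{c:c\Lambda=0\}$ and $\fs_0=0$. The germs $c$, $Y$ in Theorem \ref{T:sym} are unique, so they patch together over the connected space $\cE^\infty$. If $Q$ has order at most $r$, where $r\geq1$, then $Y$ has order at most $r-1$ everywhere, by Corollary \ref{C:division}(iii).

For a global current, \eqref{E:char} can be arranged globally with a partition of unity. Its characteristic has $c=0$, by the proof of Theorem \ref{T:cons}. So \eqref{E:quadratic} can be arranged globally as well. The first variation of $\cJ$ at a solution, in an \emph{arbitrary} direction $\gamma$, is then a closed form. Given a hypersurface $\Sigma$ as in the statement, cut off $\gamma$ so that it is unchanged near $\Sigma$ and vanishes near a parallel copy of $\Sigma$. By Stokes' theorem, the first variation of $\int_\Sigma\cJ$ is zero.

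(ii) Again $N$ is a point. If $\fg$ is semi-simple, then $S$ is inner and so is skew for $\mu$. Thus $c=0$ and $\fs=\mathfrak i$. If $\fg=\mathbf R$, then \eqref{E:s} says that $S=c/2$ and $c\Lambda=0$.

(iii) By \cite{Geroch}, the reduced equations are locally the Euler-Lagrange equations of \eqref{E:Lag} with $n=3$, $\fg=0$, $V=0$, and $N$ a hyperbolic plane. So $\fs=\mathbf R\oplus\mathfrak{sl}(2,\mathbf R)$, $\fs_0=\mathfrak{sl}(2,\mathbf R)$ and $\mathfrak i=0$.
\end{proof}

\appendix
\section{}

Here we prove Propositions \ref{P:module} and \ref{P:transport}. We use three standard facts about a finitely generated module $M$ over a polynomial ring \cite[Chapter 1]{BH}. At a prime $\mathfrak p$ of its support, $\operatorname{depth}M_{\mathfrak p}=\operatorname{ht}\mathfrak p-\operatorname{pd}M_{\mathfrak p}$. The zero divisors on $M$ form the union of the primes at which the depth is zero. The Koszul cohomology of a sequence of polynomials with values in $M$ vanishes in degrees below $d$ if $M$ has depth at least $d$ at every prime containing the sequence.

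\begin{proof}[Proof of Proposition \ref{P:module}]
Let $m$ be the number of fields, and let $l=n+\dim\fg$. By Proposition \ref{P:linalg}(iii), $G$ has the free resolution
\begin{equation}\label{E:resolution}
0\to\mathbf C[\xi]^{\,l}\xrightarrow{\ \cdot\chi\ }\mathbf C[\xi]^m
\xrightarrow{\ \cdot e\ }\mathbf C[\xi]^m\to G\to0 .
\end{equation}
The tensor product of $s$ copies of it resolves $G^{\otimes s}$. The first map splits where $\xi\neq0$. Where $q\neq0$, the matrix $e/q$ is idempotent and $G$ is projective.

Let $\mathfrak p$ be a prime, with variety $Z\subset(\mathbf C^n)^s$. Let $Z_j$ be the smallest of the sets $\mathbf C^n$, $\cC$, $\{0\}$ that contains the $j$th projection of $Z$. In these three cases put $d_j=0,1,2$, respectively. The codimension of $Z_j$ is $c_j=0,1,n$. The splittings show that the projective dimension at $\mathfrak p$ is at most $\sum d_j$. So
\begin{equation}\label{E:depth}
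\operatorname{depth}(G^{\otimes s})_{\mathfrak p}\geq\operatorname{codim}Z-\sum_jd_j .
\end{equation}

If the depth is zero, then $\sum c_j\leq\operatorname{codim}Z\leq\sum d_j$. Since $n\geq3$, no $Z_j$ is $\{0\}$, and $Z=\prod Z_j\supset\cC^s$. This proves (i).

Suppose next that $s\geq2$ and that $\eta^1+\cdots+\eta^s=0$ on $Z$. Number the factors so that $d_1$ is minimal. Since $\eta^1$ is determined by the other covectors, $\operatorname{codim}Z\geq n+\sum_{j>1}c_j$. By \eqref{E:depth}, the depth is at least
\[
n-d_1+\sum_{j>1}(c_j-d_j).
\]
If $d_1\leq1$, this is at least $n-1$. Otherwise it equals $s(n-2)$, which is also at least $n-1$. This proves (ii).

For (iii), the resolution \eqref{E:resolution} gives the exact sequence
\[
0\to\mathcal O(r-3)^l\to\mathcal O(r-2)^m\to\mathcal O(r)^m\to\widetilde G(r)\to0
\]
on $\mathbf P^{n-1}$. In the stated range, $H^1(\mathcal O(r-2))=0$ and $H^2(\mathcal O(r-3))=0$. So the last map is surjective on global sections.
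\end{proof}

\begin{proof}[Proof of Proposition \ref{P:transport}]
From $P=L+RC$ and \eqref{E:operator} we obtain
\begin{equation}\label{E:master}
PK-KP+\dot P=(K'-K)L+R(CK+\dot C)+(\dot R-KR)C .
\end{equation}
The operator $\dot P$ has order at most two, with symbol $-Q_{ab}\xi^a\xi^b$. By \eqref{E:commutator}, the left-hand side of \eqref{E:master} has order at most $p+1$, with symbol
\[
\Theta=[\cT,\kappa]-\delta_{1p}\,Q_{ab}\xi^a\xi^b .
\]
We must show that $\Theta$ maps $\ker\chi(\xi)$ into $\im\rho(\xi)$ for null $\xi\neq0$. By continuity we may assume that $\xi_1\neq0$.

We work with formal series $\sum a_{\bi}D^{\bi}$ in which negative powers of $D_1$ are allowed, the total degree is bounded above, and each degree has finitely many terms. They form an associative algebra under the Leibniz rule. A series with principal symbol $1$ is inverted by a geometric series. So
\[
R^+=(\rho^+(D)R)^{-1}\rho^+(D),\qquad C^+=\chi^+(D)(C\chi^+(D))^{-1}
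\]
are a left inverse of $R$ and a right inverse of $C$. Put $W=1-RR^+$ and $U=1-C^+C$. These have order zero, and $WR=0$, $CU=0$. Their symbols $w$, $v$ satisfy $\ker w=\im\rho$ and $\im v=\ker\chi$. Multiply \eqref{E:master} by $W$ on the left and by $U$ on the right. We find that $w\Theta v$ is the symbol of degree $p+1$ of $W(K'-K)LU$.

Let $t$ be any symbol with $\chi t=0$. Then $et=qt$, and also $we=qw$. Hence \eqref{E:intertwine} gives $q\,w\kappa t=q\,w\kappa't$, and so
\begin{equation}\label{E:cancel}
w(\kappa'-\kappa)t=0 .
\end{equation}

Since $ev=qv$, we can write $LU=Uq(D)+U_1$ with $U_1$ of order at most one. From $CL=0$ and $CU=0$ we get $CU_1=0$. So the symbol of degree one of $U_1$ is annihilated by $\chi$, as is $v$. By \eqref{E:cancel}, $W(K'-K)U_1$ has order at most $p$, and $W(K'-K)U$ has order at most $p-1$. The symbol of degree $p+1$ of
\[
W(K'-K)LU=W(K'-K)U\,q(D)+W(K'-K)U_1
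\]
is therefore a multiple of $q$. Thus $w\Theta v=0$ on the null cone, as required.
\end{proof}

\end{document}
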